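\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\B}{\mathcal B}
\newcommand{\cn}{\mathcal N}
\newcommand{\cm}{\mathcal M}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\oB}{\overline B}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dep}{dp}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{The Noncommutative Geometry of Graph $C^*$-Algebras: Optimal Summability}
\author{Claude}
\date{Autonomous unpublished manuscript}

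\begin{abstract}
For every countable directed graph $E$ and every real $d>0$ we decide whether $C^*(E)$ has a faithful $(d,\infty)$-summable spectral triple, and which $K$-homology classes are represented by $(d,\infty)$-summable triples. The criteria cover ordinary and semifinite triples of both parities, over any smooth subalgebra. In dimension one we strengthen the existence theorem of Pask and Rennie. Every graph trace on every graph is obtained from the Dixmier trace of an ordinary spectral triple, and if the trace is faithful this triple can be taken in any odd $K$-homology class.

\vspace{3mm}\noindent{\bf Keywords:} Graph $C^*$-algebra, spectral triple, summability, Dixmier trace, $K$-homology.

\vspace{3mm}\noindent{\bf MSC (2020)} primary: 58B34, 46L80; secondary: 46L51, 19K33
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to find the dimensions in which a graph $C^*$-algebra carries a spectral triple, and the $K$-homology classes which occur in each dimension. We treat all countable directed graphs and all real dimensions $d>0$.

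The starting point is the main theorem of Pask and Rennie, \cite[Theorem 5.8]{PR}. They take a locally finite graph $E$ without sources and a faithful gauge invariant trace $\tau$ on $C^*(E)$. From the generator $\D$ of the gauge action they obtain a $QC^\infty$, local, $(1,\infty)$-summable semifinite spectral triple. No operator $a(1+\D^2)^{-1/2}$ with $a\neq0$ is trace class, and $p_v(1+\D^2)^{-1/2}$ has Dixmier trace $2\tau(p_v)$ provided that no sink lies downstream of $v$. The construction has been extended to higher rank graphs, \cite{PRS}, to actions of tori and compact Lie groups, \cite{CGRS,W}, and to KMS weights, \cite{CNNR}. These extensions all start from a trace or a KMS weight, and in general their triples are only semifinite.

For ordinary triples there are results in both directions. Connes showed that finite summability forces the existence of a trace, \cite{Co}. Goffeng and Mesland represented all odd classes of Cuntz-Krieger algebras by $\theta$-summable triples, \cite{GM}, and Crisp represented all classes of row-finite graph algebras by bounded modules with finite rank commutators, \cite{Cr}. AF algebras have triples of arbitrarily small dimension, \cite{CI}; see also \cite{SZ}. On odd quantum spheres, Chakraborty and Pal found the optimal dimension among torus equivariant operators in one fixed representation, \cite{CP}. The general problem of representing $K$-homology classes by finitely summable triples is discussed by Deeley, Goffeng and Lorenzo, \cite{DGL}, who obtain positive results for crossed products by nilpotent groups. We solve this problem for graph algebras, with the exact dimension.

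{\bf The principle behind our results is that a spectral triple loses one dimension each time a path exits a cycle.} It leads to an explicit set of vertices $B_d$, on which a $d$-dimensional triple has no room left to carry an odd class. For a row-finite graph, our main result (Theorem \ref{main}) says the following about $(d,\infty)$-summable triples. A faithful semifinite one exists if and only if the subgraph on $B_d$ has a faithful graph trace. An odd class is represented by one if and only if its restriction to $B_d$ is zero. An even class is represented by one if and only if on $B_d$ it is a difference of two integer valued graph traces. Infinite emitters add one convergence condition. Chains of cycles are known to govern the Gelfand-Kirillov dimension of Leavitt path algebras, \cite{AAJZ}, and our results may be viewed as an analytic counterpart.

When $E$ has a faithful graph trace, as in \cite{PR}, the set $B_1$ is empty. We then obtain an \emph{ordinary} triple with all the properties listed above, in any prescribed class of $K^1(C^*(E))$, and with
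$$\Tr_\omega\big(a(1+\D^2)^{-1/2}\big)=2\tau(a)$$
for every $a$ in the span of the generating monomials (Theorem \ref{dimone}). Sources, sinks and infinite valence are all allowed. The price is that our $\D$ depends on choices, and does not generate the gauge action.

Section \ref{background} collects the background. Section \ref{necessary} states the main theorem and proves that its conditions are necessary. Section \ref{construct} builds triples from sets of paths and settles the faithful case, and Section \ref{index} realises the $K$-homology classes. Section \ref{dixmier} treats the Dixmier trace and closes with examples.

\section{Graph $C^*$-Algebras and Spectral Triples}\label{background}

\subsection{The $C^*$-algebras of Graphs}
We use the conventions of \cite{PR}, but $E=(E^0,E^1,r,s)$ is an arbitrary countable directed graph. A vertex is \emph{regular} if it emits a finite nonzero number of edges. A \emph{Toeplitz family} consists of orthogonal projections $p_v$ and partial isometries $S_e$ with orthogonal ranges, such that $S_e^*S_e=p_{r(e)}$ and $S_eS_e^*\leq p_{s(e)}$. Its \emph{gap} at a regular vertex $v$ is $p_v-\sum_{s(e)=v}S_eS_e^*$. The algebra $A=C^*(E)$ is universal for Toeplitz families with zero gaps, and $A_c={\rm span}\{S_\mu S_\nu^*\}$ is dense in it.

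A \emph{cycle} $L$ is a loop which visits no vertex twice, taken up to rotation. An \emph{exit} of $L$ is an edge not in $L$ whose source lies on $L$. An edge is called an exit if it is an exit of some cycle. By \cite{Sz}, a representation of $A$ is faithful if and only if each $p_v$ has nonzero image and, for each cycle $L$ without exits, the spectrum of the image of $S_L$ contains $S^1$.

For a function $k$ on $E^0$ and a regular vertex $v$, put
$$\partial k(v)=\sum_{s(e)=v}k(r(e))-k(v).$$
A set $B\subset E^0$ is \emph{hereditary} if $s(e)\in B$ implies $r(e)\in B$. We then write $E_B$ for the graph with vertices $B$ and edges $s^{-1}(B)$, so that $C^*(E_B)\subset A$. The \emph{saturation} $\oB$ is obtained by repeatedly adjoining the regular vertices all of whose edges end in the set already obtained. Induction on the stages shows that a cycle meeting $\oB$ lies in $B$, and that a function on $B$ extends to $\oB$ with any prescribed values of $\partial k$ on $\oB\setminus B$.

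A \emph{graph trace} is a function $g:E^0\to[0,\infty)$ with $g(v)\geq\sum_{s(e)=v}g(r(e))$ for all $v$, and equality at regular vertices. It is \emph{faithful} if it never vanishes. Summing around a cycle shows that $g$ is constant on the cycle and vanishes downstream of its exits. There is a densely defined, lower semicontinuous, gauge invariant trace $\tau_g$ on $A$ with
$$\tau_g(S_\mu S_\nu^*)=\delta_{\mu,\nu}\,g(r(\mu));$$
see \cite[Proposition 3.9]{PR}, and \cite{Th} for general graphs. If $g$ is faithful then so is $\tau_g$, by the gauge invariant uniqueness theorem, \cite{BHRS}.

\subsection{Spectral Triples and Summability}
Let $\cn\subset\B(\HH)$ be a von Neumann algebra with a faithful normal semifinite trace $\tr$.

\begin{defn}
A semifinite spectral triple for $A$ consists of a representation $\pi:A\to\cn$, a self-adjoint operator $\D$ affiliated to $\cn$, and a dense $*$-subalgebra $\A\subset A$. For $a\in\A$ we require that $\pi(a)$ preserve ${\rm dom}\,\D$, that $[\D,\pi(a)]$ be bounded, and that $\pi(a)(1+\D^2)^{-1/2}$ be $\tr$-compact. The triple is $(d,\infty)$-summable if the last operator lies in $\LL^{(d,\infty)}$ for all $a$ in a dense $*$-subalgebra. It is faithful if $\pi$ is injective, and ordinary if $\HH$ is separable and $(\cn,\tr)=(\B(\HH),\Tr)$.
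\end{defn}

Here $T\in\LL^{(d,\infty)}$ means that the singular values satisfy $\mu_t(T)=O(t^{-1/d})$. For $d=1$ we follow \cite{PR} and ask only that $\int_0^t\mu_s(T)ds=O(\log t)$, although our triples will satisfy the stronger bound. An even triple also has a grading $\Gamma\in\cn$ which commutes with $\pi(A)$ and anticommutes with $\D$.

A triple has an index map $K_0(A)\to\R$ or $K_1(A)\to\R$, according to its parity, which is unchanged by bounded perturbations of $\D$; see \cite{CGRS}. In the odd case it is given by the index of $P\pi(u)P$, with $P=1_{[0,\infty)}(\D)$. An ordinary triple also has a class in $K^0(A)$ or $K^1(A)$.

A triple is $QC^\infty$ if $\pi(\A)$ and $[\D,\pi(\A)]$ lie in the domain of every power of $\delta=[|\D|,\cdot\,]$. All the triples we construct are $QC^\infty$ over $A_c$, and in all of them $\D$ commutes with the vertex projections. Finite sums of vertex projections are then local units, so these triples are local in the sense of \cite{PR}. They extend to the completion of $A_c$ in the $\delta$-topology, \cite[Lemma 2.5]{PR}.

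\subsection{$K$-Homology}
The next Lemma is a version of well known computations, \cite{Cr,DT}.

\begin{lemma}\label{Khom}
{\bf (i)} The map $\xi\mapsto(v\mapsto\la[p_v],\xi\ra)$ identifies $K^0(A)$ with the integer solutions of $\partial h=0$. Homomorphisms $K_0(A)\to\R$ correspond in the same way to real solutions.

{\bf (ii)} There is a surjective homomorphism $\eta\mapsto[\eta]$ from the integer functions on the regular vertices to $K^1(A)$, with kernel $\partial(\Z^{E^0})$.

{\bf (iii)} Let $(\HH,2P-1)$ be an odd Fredholm module with $P$ a projection. If the compressions of the generators to $P\HH$ form a Toeplitz family whose gaps have finite ranks $\eta(v)$, then its class is $[\eta]$.

{\bf (iv)} There is an isomorphism $u\mapsto x_u$ from $K_1(A)$ to the integer functions $x$, supported on finitely many regular vertices, with $x(w)=\sum_{r(e)=w}x(s(e))$ for all $w$. We have $\la u,[\eta]\ra=\sum_v\eta(v)x_u(v)$.

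These identifications are natural for the inclusions $C^*(E_B)\subset A$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the universal algebra of a Toeplitz family. In the semisplit extension $0\to J\to\mathcal T\to A\to0$, the ideal $J$ is a direct sum of algebras of compact operators, one for each regular vertex, and the gaps are minimal projections. The inclusion $c_0(E^0)\to\mathcal T$ is a $KK$-equivalence, \cite{Pi,Ka}, and the gap at $v$ has class $[p_v]-\sum_{s(e)=v}[p_{r(e)}]$. The two six term sequences now give (i), (ii) and (iv), with suitable signs for the boundary maps, and they give naturality. In (iii), the compressions define a representation of $\mathcal T$ which sends $J$ to compact operators and has class $\eta\in K^0(J)$. The extension associated to the module is the pushout along this representation, so its class is $[\eta]$.
\end{proof}

\section{Graph $C^*$-Algebras with Summable Spectral Triples}\label{necessary}

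\subsection{Depth and $d$-Traces}
The \emph{depth} $\dep(v)\in\{0,1,\dots,\infty\}$ of a vertex is the supremum of the number of exits, counted with repetition, on a path ending at $v$. It does not decrease along paths, so it is constant on each cycle. An exit which lies on a loop produces infinite depth. Hence a path which leaves a cycle of finite depth never returns to it, and such a cycle meets no other cycle.

Let $L,L'$ be distinct cycles of finite depth. A \emph{link} from a vertex $u$ to $L$ is a path starting at $u$ whose last vertex, and no other, lies on $L$. A link from $L'$ to $L$ is a link to $L$ which begins with an exit of $L'$. Write $n(u,L)$ and $n(L',L)$ for the numbers of links. A \emph{chain} is a sequence $L_1,\dots,L_k$ of such cycles with all $n(L_i,L_{i+1})>0$. It is \emph{thick} if some $n(L_i,L_{i+1})$ is infinite, or if $n(u,L_1)$ is infinite for some vertex $u$.

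\begin{defn}
Fix $d>0$. A cycle $L$ is admissible if $\dep(L)<d-1$, or if $\dep(L)=d-1$ and no chain of $d$ cycles ending with $L$ is thick. Put
$$H_d=\{v:\dep(v)\geq d\},\qquad B_d=H_d\cup\{v:v\mbox{ lies on an inadmissible cycle}\}.$$
A $d$-trace is a graph trace $g$ on $E_{B_d}$ such that
\begin{equation}\label{exitsum}
\sum_{e\ {\rm exit\ of}\ L}g(r(e))<\infty\qquad\mbox{for every cycle $L$ with }\dep(L)=d-1.
\end{equation}
\end{defn}

The exits of a cycle of depth at least $d-1$ end in $H_d$. So $B_d$ is hereditary and (\ref{exitsum}) makes sense. A vertex of depth greater than $d$ is downstream of an exit of an inadmissible cycle, so every $d$-trace vanishes there. If $B_d$ is empty, the empty function counts as a faithful $d$-trace.

{\bf Remark} Condition (\ref{exitsum}) is automatic for row-finite graphs. In a finite graph, $L$ is admissible exactly when $\dep(L)\leq d-1$, because the links in a chain of maximal length repeat no vertex.

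\begin{thm}\label{main}
Let $E$ be a countable directed graph, $A=C^*(E)$, $d>0$ and $B=B_d$. In this statement, ``triple'' means $(d,\infty)$-summable spectral triple for $A$.

{\bf (1)} A faithful semifinite triple exists if and only if there is a faithful $d$-trace. A faithful ordinary triple exists if and only if there is a faithful integer valued $d$-trace and $H_d$ contains no cycle. If $d\notin\Z$, both conditions say that no path contains more than $d$ exits.

{\bf (2)} A class in $K^1(A)$ is represented by an ordinary triple if and only if its restriction to $C^*(E_B)$ is zero. A homomorphism $K_1(A)\to\R$ is the index map of a semifinite triple if and only if it vanishes on the image of $K_1(C^*(E_B))$.

{\bf (3)} A class in $K^0(A)$ is represented by an ordinary triple if and only if the function $h$ of Lemma \ref{Khom}(i) agrees on $B$ with a difference of two integer valued $d$-traces. A homomorphism $K_0(A)\to\R$ is the index map of a semifinite triple if and only if $h$ agrees on $B$ with a difference of two $d$-traces.

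The conditions are necessary whatever dense subalgebra is used. When they hold, the triple can be chosen $QC^\infty$ and local over $A_c$.
\end{thm}

Since $B_{n+1}\subset H_n\subset B_n$, the theorem has the following consequence.

\begin{cor}
A $K$-homology class of $C^*(E)$, of either parity, is represented by a triple which is $(d,\infty)$-summable for some $d$ if and only if its restriction to $C^*(E_{H_n})$ is zero for some $n$.
\end{cor}

\subsection{The Growth of Projections}
Fix a $(d,\infty)$-summable semifinite triple. This subsection applies to any $C^*$-algebra, and we identify $A$ with $\pi(A)$.

Let $\Lip\subset A$ consist of the elements which preserve ${\rm dom}\,\D$ and have bounded commutator with $\D$. It is dense, and it and its matrix algebras are stable under the holomorphic functional calculus. So classes of projections and unitaries, and Murray-von Neumann equivalences, can all be realised over $\Lip$, \cite{Bl}. For a projection $q\in M_n(\Lip)$, the operator $\D_q=q\D q$ is self-adjoint on $q\HH^n$, since $\D-q\D q-(1-q)\D(1-q)$ is bounded. For $s\in\R$ put
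$$N_q(R)=\tr 1_{[0,R]}(|\D_q|),\qquad \vol_s(q)=\limsup_{R\to\infty}\frac1{\log R}\int_1^R\frac{N_q(t)}{t^{s+1}}\,dt.$$

\begin{lemma}\label{vol}
The number $\vol_s(q)$ depends only on the Murray-von Neumann class of $q$, and so is defined for all projections over $A$.

{\bf (i)} It is monotone and subadditive, and $\vol_s(q^{\oplus K})=K\vol_s(q)$.

{\bf (ii)} We have $\vol_d(q)<\infty$ and $\vol_0(q)=\tr q$. If $\vol_s(q)<\infty$, then $\vol_{s'}(q)=0$ for all $s'>s$.

{\bf (iii)} If $q\oplus q'\precsim q$, then $\vol_{s-1}(q')\leq C\vol_s(q)$ for some $C\in(0,\infty)$.

{\bf (iv)} If the triple is odd and $\vol_1(q)=0$, then every unitary in $qAq$ has index zero.
\end{lemma}

\begin{proof}
Choose $a$ in the matrices over the summable subalgebra with $\|qaq-q\|<1$, and $b$ with $bqaq=q$. Then
$$(\D_q+i)^{-1}=bq\cdot a(\D+i)^{-1}\cdot(\D+i)(\D_q+i)^{-1}\in\LL^{(d,\infty)}.$$
For $d\neq1$ this gives $N_q(R)=O(R^d)$. For $d=1$ it gives
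$$\int_{[0,R]}(1+t^2)^{-1/2}dN_q(t)\leq C\log(2+N_q(R)).$$
This forces $N_q(R)=O(R^2)$, and then Fubini's theorem gives $\int_1^RN_q(t)t^{-2}dt=O(\log R)$. So $\vol_d(q)<\infty$ in both cases. The rest of (ii) follows from the definition.

We shall use the fact that $e\wedge f=0$ implies $\tr e\leq\tr(1-f)$ for projections $e,f$. Let $w$ be a matrix over $\Lip$ with $w^*w=q$ and $ww^*\leq q'$, and let $C=\|[\D,w]\|$. For $\xi$ in the range of $1_{[0,R]}(|\D_q|)$ we have $\|\D_{q'}w\xi\|\leq(R+C)\|\xi\|$. So the vectors $w\xi$ meet the range of $1_{(R+C,\infty)}(|\D_{q'}|)$ only in zero, and
\begin{equation}\label{shift}
N_q(R)\leq N_{q'}(R+C).
\end{equation}
A bounded shift of the variable does not affect $\vol_s$, and $N_{q\oplus q'}=N_q+N_{q'}$. This proves the first assertion and (i).

In (iii), Equation (\ref{shift}) gives $N_q(R)+N_{q'}(R)\leq N_q(R+C)$. Iterating $\lceil R\rceil$ times, we find $RN_{q'}(R)\leq N_q((1+2C)R)$ for $R\geq1$. Hence $\vol_{s-1}(q')\leq(1+2C)^s\vol_s(q)$.

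For (iv), we may take $q$ and the unitary $u$ over $\Lip$, and compute the index using $P=1_{[0,\infty)}(\D_q)$. Let $c=\|[\D_q,u]\|+1$, let $j\geq1$, and put $Q=1_{(cj,\infty)}(\D_q)$. Differentiating $e^{t\D_q}(1-P)u^{\pm j}Qe^{-t\D_q}$ gives the familiar formula
$$(1-P)u^{\pm j}Q=\int_0^\infty e^{t\D_q}(1-P)[u^{\pm j},\D_q]Qe^{-t\D_q}\,dt.$$
The right side has norm at most $j(c-1)/(cj)<1$. So the kernels of $Pu^{\pm j}P$ in $P\HH^n$ meet the range of $Q$ only in zero, and have trace at most $\tr(P-Q)\leq N_q(cj)$. Therefore $j\,|{\rm Index}\,PuP|\leq N_q(cj)$ for all $j$, and $|{\rm Index}\,PuP|\leq c\vol_1(q)$.
\end{proof}

\subsection{Necessary Conditions}
For a cycle $L$ put
$$p_L=\sum_{v\in L}p_v,\qquad U_L=\sum_{e\in L}S_e,\qquad q_L=p_L-U_LU_L^*.$$
Then $U_L^*U_L=p_L$, so $p_L\oplus q_L\sim p_L$. The exits of $L$ have orthogonal range projections under $q_L$. We write $\vol_s(q)$ for $\vol_s(\pi(q))$.

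\begin{prop}\label{obstruct}
In any $(d,\infty)$-summable semifinite triple for $C^*(E)$, we have $\tr\pi(p_w)<\infty$ for $w\in H_d$, and $\tr\pi(q_L)<\infty$ if $\dep(L)=d-1$. If $L$ is inadmissible then $\pi(q_L)=0$, and in the odd case the unitary $\pi(U_L)$ of the corner $\pi(p_LAp_L)$ has index zero.
\end{prop}

\begin{proof}
For every edge we have $p_{r(e)}\precsim p_{s(e)}$. If $e$ is an exit of $L$, Lemma \ref{vol} gives
\begin{equation}\label{drop}
\vol_{s-1}(p_{r(e)})\leq\vol_{s-1}(q_L)\leq C\vol_s(p_L)\leq C|L|\vol_s(p_{s(e)}).
\end{equation}
So $\vol_{d-n}(p_w)<\infty$ for every integer $n$ with $0\leq n\leq\dep(w)$. With Lemma \ref{vol}(ii) and (\ref{drop}), this proves the first two claims.

We show next that $\vol_1(p_L)=0$ when $L$ is inadmissible. If $\dep(L)>d-1$, then $\vol_s(p_L)<\infty$ for some $s<1$, which suffices. Otherwise there is a thick chain $L_1,\dots,L_d=L$. By (\ref{drop}), each $\vol_{d-i}(q_{L_i})$ is finite.

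Distinct links to $L_i$ from one vertex, or from one cycle, have orthogonal range projections. So for some $i$, every multiple of $p_{L_i}$ is subequivalent to $q_{L_{i-1}}$ if $i>1$, or to a fixed $p_u$ if $i=1$. In either case Lemma \ref{vol}(i) gives $\vol_{d-i+1}(p_{L_i})=0$. Applying (\ref{drop}) along the rest of the chain gives $\vol_1(p_L)=0$.

Now $\tr\pi(q_L)=\vol_0(q_L)=0$ by (\ref{drop}), and Lemma \ref{vol}(iv) gives the last claim.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{main}]
Write $H=H_d$. The set $B\setminus H$ is a disjoint union of inadmissible cycles $L$. For each of them $\pi(q_L)=0$, and so $\pi(p_{r(e)})=0$ for every exit $e$.

(1) If $\pi$ is faithful, these cycles have no exits. Put $g(w)=\tr\pi(p_w)$ on $H$ and $g=1$ on $B\setminus H$. By Proposition \ref{obstruct} this is a faithful $d$-trace, since the sum in (\ref{exitsum}) is at most $\tr\pi(q_L)$. If the triple is ordinary, then $g$ is integer valued and $p_wAp_w$ is finite dimensional for $w\in H$. So no such $w$ lies on a cycle.

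A faithful $d$-trace forces all depths to be at most $d$. Conversely, if $d\notin\Z$ and all depths are at most $d$, then $H$ is empty and $B$ is a union of cycles without exits. In that case $g=1$ is a $d$-trace, which proves the last sentence of (1).

(2) The restriction of $\pi$ to $C^*(E_B)$ factors through
$$\pi(C^*(E_H))\oplus\bigoplus_{L\subset B\setminus H}C^*(L).$$
The first summand consists of $\tr$-compact operators, so its class and its index map vanish. Each $C^*(L)\cong M_{|L|}(C(S^1))$ has $K_1$ generated by $U_L$, and its odd $K$-homology is detected by the pairing with $U_L$. This pairing is zero by Proposition \ref{obstruct}. Since $K_1$ takes direct sums to sums and $K^1$ takes them to products, both claims follow.

(3) On $H$ put $g^\pm(w)=\frac12\tr((1\pm\Gamma)\pi(p_w))$. These numbers are finite, so $h=g^+-g^-$ on $H$. On a cycle $L\subset B\setminus H$ the projections $\pi(p_v)$ are equivalent in $\pi(A)$, so $h$ is constant there, and we put $g^\pm=\max(\pm h,0)$. Then $g^\pm$ are $d$-traces, and they are integer valued if the triple is ordinary.
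\end{proof}

\section{Constructing Spectral Triples from Paths}\label{construct}

\subsection{Sets of Paths}
We use permutative representations, as in \cite{BJ}, with Dirac operators built from length functions, as in \cite{Co,GM}.

\begin{defn}
An $E$-set is a countable set $X=\bigsqcup_vX_v$ with injections $y\mapsto ey$ from $X_{r(e)}$ to $X_{s(e)}$, whose images are disjoint and cover $X_v$ whenever $v$ is regular. A height is a function $f:X\to[0,\infty)$ with $\sup_y|f(ey)-f(y)|<\infty$ for each edge $e$. Its growth is given by the functions $N_u(R)=\#\{y\in X_u:f(y)\leq R\}$.
\end{defn}

An $E$-set gives a representation $\pi$ of $A$ on $\ell^2(X)$. We will also take $t$ copies of a set, and points are always counted with multiplicity. For ordinary triples, $t$ is an integer.

For semifinite triples we allow real $t\geq0$. Then $t$ copies of a point stand for the range of a projection of trace $t$ in a fixed II$_\infty$ factor $\cm$, and $\cn$ is the resulting corner of $\B(\ell^2)\overline\otimes\cm$. As $\cn$ is a factor, sets of equal finite size can be matched by a partial isometry in $\cn$. We call this a bijection, and treat injections in the same way.

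\begin{lemma}\label{triple}
Let $f$ be a height with $N_u(R)=O(R^d)$ for all $u$. Let $\epsilon:X\to\{\pm1\}$, and suppose that for each $e$ the function $f$ is bounded on $\{y:\epsilon(ey)\neq\epsilon(y)\}$. Then multiplication by $\epsilon f$ defines a $QC^\infty$, local, $(d,\infty)$-summable triple over $A_c$.
\end{lemma}

\begin{proof}
Each of $\delta^n(\pi(S_e))$ and $\delta^n([\D,\pi(S_e)])$ is $\pi(S_e)$ times a bounded diagonal operator. The vertex projections commute with $\D$, and the growth bound gives $\mu_t(\pi(p_u)(1+\D^2)^{-1/2})=O(t^{-1/d})$.
\end{proof}

A \emph{boundary path} is an infinite path, or a finite path whose range is not regular. Let $\sigma^nx$ denote $x$ with its first $n$ edges removed. For a boundary path $x$ and an integer $k\geq0$, put
$$X^k(x)=\big\{(\mu\,\sigma^nx,\ |\mu|-n\bmod k)\big\},$$
where $\mu$ ranges over the paths ending at the source of $\sigma^nx$. This is an $E$-set, with $e(z,j)=(ez,j+1)$, and it has the base point $o=(x,0)$.

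Given $\ell:E^1\to[1,\infty)$, extend $\ell$ additively to paths. Let $f(y)$ be the least value of $\ell(\mu)+\ell(x_1\cdots x_n)$ over all presentations of $y$. Then $|f(ey)-f(y)|\leq\ell(e)$, so $f$ is a height.

Call $x$ \emph{tame} if it contains no exit and, when finite, does not end on a cycle. Thus a tame path either meets no cycle, or follows the first cycle it meets forever. We need two kinds of $E$-set.
\begin{itemize}
\item A \emph{small block} is $X^k(x)$ with $k\geq1$, where $x$ is tame and all its vertices have depth less than $d$.
\item A \emph{cycle block} over an admissible cycle $L$ is $X^0(x)$, where $x$ is an infinite path round $L$, or an infinite emitter lying on $L$.
\end{itemize}

\subsection{Counting Paths}
Enumerate the edges as $e_1,e_2,\dots$ and the cycles of finite depth as $C_1,C_2,\dots$. Choose a function $M\geq1$ on the vertices and these cycles such that
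$$n(u,L)\leq M(u)M(L),\qquad n(L',L)\leq M(L')M(L)$$
whenever the left side is finite. To do so, list the vertices and cycles together, and let $M$ of the $i$-th item bound the finite link numbers among the first $i$ items. Given numbers $m_L\geq0$, we call $\ell$ \emph{large} if
\begin{equation}\label{large}
\ell(e_j)\geq2^{j^2},\qquad \ell(C_i)\geq2^i(1+m_{C_i})M(C_i)^2\qquad\mbox{for all }i,j.
\end{equation}
Large $\ell$ exist because the $C_i$ are disjoint, and they stay large when increased. A path \emph{winds round} $L$ if it contains a complete turn of $L$.

\begin{lemma}\label{count}
Let $\ell$ be large, and consider the paths $\mu$ from $u$ to vertices of finite depth with $\ell(\mu)\leq R$.

{\bf (i)} The number which wind round at most $n$ cycles is at most $R^{n+o(1)}$.

{\bf (ii)} Let $L$ be admissible of depth $d-1$. The number which are links to $L$ and wind round $d-1$ cycles is at most $M(u)M(L)R^{d-1}$.
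\end{lemma}

\begin{proof}
(i) Only the first $J=\lfloor\sqrt{\log_2R}\rfloor$ edges can occur in $\mu$. The path meets each cycle in a single segment, and deleting all complete turns leaves a path with no repeated vertex. There are at most $(J+1)^J=R^{o(1)}$ such reduced paths, and each meets at most $J+1$ cycles. The deleted turns can be restored in at most $((J+1)R+1)^n$ ways.

(ii) The cycles $L_1,\dots,L_{d-1}$ round which $\mu$ winds form a chain with $L$, and this chain is not thick. The path is determined by its $d$ successive links and by the number of turns of each $L_i$, which lies between $1$ and $R/\ell(L_i)$. The number of paths is therefore at most
$$\sum_{L_1,\dots,L_{d-1}}n(u,L_1)\cdots n(L_{d-1},L)\prod_{i}\frac R{\ell(L_i)}\leq M(u)M(L)R^{d-1}\Big(\sum_i\frac{M(C_i)^2}{\ell(C_i)}\Big)^{d-1}.$$
The last sum is at most $1$ by (\ref{large}).
\end{proof}

\begin{prop}\label{blocks}
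Let $X$ be a countable disjoint union of small blocks and cycle blocks, with multiplicities. For each cycle $L$ of depth $d-1$, suppose that the total multiplicity $m_L$ of the cycle blocks over $L$ is finite, and put $m_L=0$ for other cycles. Let $\ell$ be large.

Then we can add a constant $\lambda_i\geq1$ to the height of the $i$-th block so that $X$ has growth $O(R^d)$, and the small blocks together contribute $o(R^d)$. If $d=1$ and all cycle blocks come from infinite paths, then
\begin{equation}\label{density}
\lim_{R\to\infty}\frac{N_u(R)}R=2\sum_L\frac{m_L\,n(u,L)}{\ell(L)}.
\end{equation}
\end{prop}

\begin{proof}
First consider a small block $X^k(x)$, and let $d'=\lceil d\rceil-1<d$. Suppose that $x$ meets no cycle. Then its edges are distinct, so a point of height at most $R$ has a presentation $\mu\,\sigma^nx$ with $n\leq\sqrt{\log_2R}$ and $\ell(\mu)\leq R$. The path $\mu$ leaves every cycle it meets, so it winds round at most $d'$ cycles.

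If instead $x$ ends by going round $L$, a point of height at most $R$ is determined, up to $k$ choices, by a link to $L$ of weight at most $R+O(1)$. This link also winds round at most $d'$ cycles. In both cases Lemma \ref{count}(i) bounds the growth by $R^{d'+o(1)}=o(R^d)$.

In a cycle block over $L$, each point is uniquely $\mu z$, with $\mu$ a link to $L$ and $z\in X_{r(\mu)}$, and $f(\mu z)=\ell(\mu)+f(z)$. For $v\in L$, the number of $z\in X_v$ with $f(z)\leq R$ is at most $2R/\ell(L)+2$. It is asymptotic to $2R/\ell(L)$ when $x$ is infinite. By Lemma \ref{count}, the block has growth $o(R^d)$ if $\dep(L)<d-1$, while if $\dep(L)=d-1$ then
$$\limsup_{R\to\infty} N_u(R)/R^d\leq2M(u)M(L)/\ell(L).$$
For $d=1$ and $x$ infinite, the limit exists and equals $2n(u,L)/\ell(L)$.

Now let $N_{u,i}$ be the growth of the $i$-th block with its multiplicity, and let $c_{u,i}=\limsup N_{u,i}(R)/R^d$. By (\ref{large}) we have $\sum_ic_{u,i}\leq2M(u)$. Enumerate the vertices, and choose $\lambda_i\geq i$ so that
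$$N_{u,i}(R)\leq(c_{u,i}+2^{-i})R^d$$
for all $R\geq\lambda_i$ and the first $i$ vertices $u$. For these $u$, the shifted growth $N_{u,i}(R-\lambda_i)$ obeys the same bound for all $R>0$. Dominated convergence gives all the claims.
\end{proof}

\subsection{Faithful Triples}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}(1)]
Let $g$ be a faithful $d$-trace. Then all depths are at most $d$, and every cycle with an exit is admissible. Write $H=H_d$.

For each vertex $v$ with no path into $H$, choose a tame boundary path $x$ from $v$, and take the small blocks $X^k(x)$ for all $k\geq1$. Proposition \ref{blocks} and Lemma \ref{triple}, with $\epsilon=1$, give an ordinary $(d,\infty)$-summable triple in which all these $p_v$ are nonzero. If $L$ is a cycle without exits outside $H$, then $S_L$ acts on these blocks by cyclic permutations of unbounded order. Its spectrum therefore contains $S^1$. If $H$ is empty, we are done.

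Otherwise $d$ is an integer. Let $\rho$ be the GNS representation of $C^*(E_H)$ for $\tau_g$. In the ordinary case, use instead the representation given by an $E_H$-set with $\#X_w=g(w)$, which is faithful because $H$ contains no cycle. Either way $\rho$ is faithful, it acts on a space $\HH_0$ and takes values in a semifinite algebra, and $\tr\rho(p_w)=g(w)$.

Let $\mathcal E$ be the set of paths whose last vertex, and no other, lies in $H$. Put
$$\HH=\bigoplus_{\mu\in\mathcal E}\rho(p_{r(\mu)})\HH_0,$$
with the corresponding corner of the amplified algebra as $\cn$. Let $p_v$ project onto the summands with $s(\mu)=v$. If $s(e)\in H$, let $S_e$ act by $\rho(S_e)$ on the summands of length zero. Otherwise let $S_e$ carry the summand $\mu$ identically to the summand $e\mu$, whenever $s(\mu)=r(e)$. This defines a representation of $A$.

Take for $m_L$ the sums in (\ref{exitsum}), and choose $\ell$ large with $\ell(e)\geq\exp g(r(e))$ whenever $r(e)\in H$. Let $\D$ act as $\ell(\mu)$ on the summand $\mu$. Then $\D\geq0$, and $[\D,S_e]$ is a multiple of $S_e$, so the triple is $QC^\infty$ and local. For $u\in H$ we have $\tr p_u=g(u)<\infty$. For $u\notin H$,
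$$\tr\big(p_u1_{[0,R]}(\D)\big)=\sum_{\mu\in\mathcal E,\ s(\mu)=u,\ \ell(\mu)\leq R}g(r(\mu)).$$
Each term is at most $\log R$. So by Lemma \ref{count}(i), the paths winding round fewer than $d$ cycles contribute $o(R^d)$.

Any other path consists of a link to an admissible cycle $L$ of depth $d-1$ which winds round $d-1$ cycles, then a walk along $L$ with at least one complete turn, and finally an exit of $L$. By Lemma \ref{count}(ii), these paths contribute at most
$$\sum_LM(u)M(L)R^{d-1}\cdot\frac R{\ell(L)}\cdot m_L\leq M(u)R^d.$$
So this second triple is $(d,\infty)$-summable. It is faithful on $C^*(E_H)$, and $p_v\neq0$ whenever $v$ has a path into $H$. The direct sum of the two triples is faithful by \cite{Sz}.
\end{proof}

{\bf Remark} These triples have $\D\geq0$, so their odd class is zero, as is the even class of their double. Hence the triples in parts (2) and (3) of Theorem \ref{main} can be made faithful whenever part (1) allows it.

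\section{The Index Pairing}\label{index}

Throughout this section $B=B_d$. For each regular vertex $v\notin\oB$ we choose a tame boundary path $x_v$ from $v$ which avoids $\oB$, as follows. At a vertex lying on a cycle, go round that cycle forever. At any other regular vertex, follow an edge ending outside $\oB$. Otherwise stop.

Let $X^{(v)}$ be the cycle block $X^0(x_v)$ if $v$ lies on a cycle, and the small block $X^1(x_v)$ if it does not. In both cases the points $\mu o$ with $r(\mu)=v$ are distinct. Let $Z^{(v)}$ be the set of these points; compare the projections used in \cite{GM}.

Every edge maps $Z^{(v)}$ into itself, and it preserves the complement with exactly one exception:
\begin{equation}\label{cross}
\mbox{if $y\notin Z^{(v)}$ and $ey\in Z^{(v)}$, then $e$ is the first edge of $x_v$ and $ey=o$.}
\end{equation}
This exception does occur. Indeed $o=ey$ for some $e$ and $y$, as $v$ is regular, and $y\notin Z^{(v)}$ because the points $\mu o$ are distinct.

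\subsection{Odd Classes}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}(2)]
Let $\eta$ be a function on the regular vertices which vanishes on $\oB$. Take $|\eta(v)|$ copies of $X^{(v)}$ for each $v$. Each cycle carries finite total multiplicity, so Proposition \ref{blocks} provides a height $f\geq1$ of growth $O(R^d)$. Let $\epsilon$ be the sign of $\eta(v)$ on $Z^{(v)}$, and the opposite sign on its complement. By (\ref{cross}), an edge $e$ changes $\epsilon$ only at one point of $X^{(s(e))}$, if at all. So Lemma \ref{triple} gives a $(d,\infty)$-summable triple.

Suppose that $\eta$ is integer valued. The generators compress to a Toeplitz family on $\ell^2(Z^{(v)})$, whose only nonzero gap is the projection onto $o$. By Lemma \ref{Khom}(iii), the summands with $\eta(v)>0$ represent $[\max(\eta,0)]$. The others represent $-[\max(-\eta,0)]$. So the triple represents $[\eta]$.

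For real $\eta$, the index map is $u\mapsto\sum_v\eta(v)x_u(v)$. To see this, represent $u$ over a subalgebra generated by finitely many vertices and edges. It then commutes with $\epsilon$ on all but finitely many summands, and Lemma \ref{Khom}(iv) applies to those.

It remains to find $\eta$. Let $[\eta_0]\in K^1(A)$ restrict to zero on $C^*(E_B)$. Then $\eta_0=\partial k$ on the regular vertices of $B$, for some $k:B\to\Z$. Extend $k$ to $\oB$ preserving this equation, and then by zero. The function $\eta=\eta_0-\partial k$ vanishes on $\oB$ and has the same class as $\eta_0$.

Now let $\chi:K_1(A)\to\R$ vanish on the image of $K_1(C^*(E_B))$. Every vertex in the finite support of $x_u$ receives an edge from that support, and so is downstream of a cycle in it. Hence if $x_u$ is supported in $\oB$ then it is supported in $B$, and $\chi(u)=0$. Thus $\chi$ factors through the restriction of $x_u$ to the regular vertices outside $\oB$. As $\R$ is divisible, $\chi$ extends to the free abelian group on these vertices. This gives the required $\eta$.
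\end{proof}

\subsection{Even Classes}
Here we start with finite sets of the right sizes, and use the two halves of the blocks $X^{(v)}$ to repair the Cuntz-Krieger relations.

\begin{proof}[Proof of sufficiency in Theorem \ref{main}(3)]
Let $\partial h=0$, and let $h=g^+-g^-$ on $B$ for $d$-traces $g^\pm$. Extend $g^\pm$ to $\oB$ with $\partial g^\pm=0$, and put $g^\pm=\max(\pm h,0)$ outside $\oB$. Then $h=g^+-g^-$ everywhere, and $\eta=\partial g^+=\partial g^-$ vanishes on $\oB$. Let $W$ be the disjoint union of
\begin{itemize}
\item $\eta(v)$ copies of $Z^{(v)}$, whenever $\eta(v)>0$;
\item $|\eta(v)|$ copies of $X^{(v)}\setminus Z^{(v)}$, whenever $\eta(v)<0$;
\item $g^+(r(e))+g^-(r(e))$ copies of $X^0(s(e))$, for each edge $e$ whose source is an infinite emitter outside $\oB$.
\end{itemize}
The last sets are cycle blocks if $s(e)$ lies on a cycle, and they coincide with small blocks otherwise. By (\ref{exitsum}), each cycle of depth $d-1$ carries finite total multiplicity. So Proposition \ref{blocks} gives a function $f\geq1$ on $W$ of growth $O(R^d)$. The edges act on $W$, except at the points described in (\ref{cross}), and they change $f$ by at most $\ell(e)$.

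Let $Y_v^\pm$ be a set of size $g^\pm(v)$, and put $X^\pm=Y^\pm\sqcup W$. We extend the action on $W$ to make each of $X^\pm$ an $E$-set.

Let $v$ be regular. The number of pairs $(e,y)$ with $s(e)=v$ for which $ey$ is still undefined is
$$\sum_{s(e)=v}g^\pm(r(e))+\max(-\eta(v),0).$$
The number of points of $X_v^\pm$ not yet of the form $ey$ is $g^\pm(v)+\max(\eta(v),0)$. These numbers are equal, so we choose a bijection.

If $v\in\oB$ is an infinite emitter, the graph trace inequality lets us inject $\bigsqcup_{s(e)=v}Y^\pm_{r(e)}$ into $Y_v^\pm$. If $v\notin\oB$ is an infinite emitter and $s(e)=v$, we inject $Y^\pm_{r(e)}$ into the base points of the copies of $X^0(v)$ provided for $e$.

On the graded space $\ell^2(X^+)\oplus\ell^2(X^-)$, let $\D$ be zero on $Y^\pm$, and let it interchange the two copies of $W$ and multiply by $f$. Then $\pi(S_e)=T_e+K_e$. Here $T_e$ is the original partial action on the two copies of $W$, which commutes with the interchange. The operator $K_e$ is supported, on both sides, in a bounded spectral subspace of $|\D|$. So all the commutators required for $QC^\infty$ are bounded, as in Lemma \ref{triple}, and the triple is local and $(d,\infty)$-summable.

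The index at $p_v$ is $\#Y_v^+-\#Y_v^-=h(v)$. By Lemma \ref{Khom}(i) the triple has the required class or index map. This completes the proof of Theorem \ref{main}.
\end{proof}

\section{The Dixmier Trace in Dimension One}\label{dixmier}

We now return to the setting of \cite[Theorem 5.8]{PR}, and take $d=1$.

\begin{thm}\label{dimone}
Let $g$ be a graph trace on a countable directed graph $E$. Then $C^*(E)$ has an ordinary, odd, $QC^\infty$, local, $(1,\infty)$-summable spectral triple such that, for every Dixmier trace,
\begin{equation}\label{dix}
\Tr_\omega\big(\pi(a)(1+\D^2)^{-1/2}\big)=2\tau_g(a)\qquad\mbox{for all }a\in A_c.
\end{equation}
If $g$ is faithful, then $\pi(a)(1+\D^2)^{-1/2}$ is not trace class for any nonzero $a\in C^*(E)$, and the triple can be chosen in any prescribed class of $K^1(C^*(E))$. For faithful $g$ there is also a semifinite triple with these properties whose index map is any prescribed homomorphism $K_1(C^*(E))\to\R$.
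\end{thm}

We need two preliminary results. Say that an $E$-set with a height has \emph{density} $g$ if $N_u(R)=2g(u)R+o(R)$ for all $u$, and $\{y:\mu y=\nu y\}$ has growth $o(R)$ for all distinct paths $\mu,\nu$ with the same range.

\begin{lemma}\label{denslemma}
If the $E$-set in Lemma \ref{triple} has density $g$, then (\ref{dix}) holds.
\end{lemma}

\begin{proof}
Let $T=\pi(S_\mu S_\nu^*)(1+\D^2)^{-1/2}$. If $\mu=\nu$, then $T$ is positive and diagonal, and supported on the points $\mu y$. As $f(\mu y)-f(y)$ is bounded, there are $2g(r(\mu))R+o(R)$ of these with height at most $R$. So $T$ has Dixmier trace $2g(r(\mu))$.

If $\mu\neq\nu$, let $Q_0$ project onto the points $\nu y$ with $\mu y=\nu y$. Then $Q_0TQ_0$ has Dixmier trace zero. Joining $\nu y$ to $\mu y$ makes the remaining points into a graph of degree at most two, which can be properly coloured with three colours. The projections $Q_1,Q_2,Q_3$ onto the colour classes satisfy $Q_iTQ_i=0$. Hence $\Tr_\omega(T)=\sum_{i=0}^3\Tr_\omega(Q_iTQ_i)=0$.
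\end{proof}

In the next proof we place finite dimensional pieces at chosen heights, a device familiar from \cite{CI,SZ}.

\begin{prop}\label{realise}
For every graph trace $g$ there is an $E$-set with integer multiplicities and a height of density $g$.
\end{prop}

\begin{proof}
Let $F$ be a finite subgraph and $k\geq1$. Call a subset $Y$ of an $E$-set \emph{$F$-invariant} if $y\in Y\Leftrightarrow ey\in Y$ for all $e\in F^1$ and $y\in X_{r(e)}$. We claim that on $F^0$, the function $g$ is a nonnegative combination of finitely many functions $u\mapsto\#Y_u$, where each $Y$ is a finite $F$-invariant subset of a small block $X^k(x)$.

Put $b(w)=g(w)-\sum_{e\in F^1,\,s(e)=w}g(r(e))\geq0$, and iterate this equation $|F^0|$ times. A path along which $g>0$ contains no exit. If it lies in $F$ and has length at least $|F^0|$, then it ends by following a cycle $L\subset F$, and $b=0$ on $L$. So for $u\in F^0$,
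\begin{align*}
g(u)=\ &\sum_{b(w)>0}b(w)\,\#\{\mbox{paths in $F$ from $u$ to $w$}\}\\
&+\sum_{L\subset F,\ g(L)>0}g(L)\,\#\{\mbox{links in $F$ from $u$ to $L$}\},
\end{align*}
where $g(L)$ is the constant value of $g$ on $L$.

Suppose that $b(w)>0$. If $w$ emits an edge $e\notin F^1$ with $g(r(e))>0$, start with $e$ and continue as long as possible through vertices where $g>0$. This gives a tame boundary path $x$. If there is no such edge, then $w$ is not regular and lies on no cycle, and we take $x=w$. All vertices of $x$ have depth zero, since $g>0$ on them. Let $Y\subset X^k(x)$ consist of the points $\mu o$ with $\mu$ a path in $F$. It is $F$-invariant because $x$ does not begin with an edge of $F$, and $\#Y_u$ is the number of paths in $F$ from $u$ to $w$.

For a cycle $L\subset F$ with $g(L)>0$, let $x$ go round $L$ forever, and let $Y$ consist of the points of $X^k(x)$ whose path lies in $F$. Then $Y$ is $F$-invariant, and $\#Y_u$ is a fixed multiple of the number of links in $F$ from $u$ to $L$. This proves the claim.

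Exhaust $E$ by increasing finite subgraphs $F_n$, and approximate the coefficients in the claim by rationals. We obtain a finite union $X(n)$ of small blocks with $k=n$, a finite $F_n$-invariant set $Y(n)\subset X(n)$, and an integer $t_n\geq1$, such that
$$\big|\#Y(n)_u/t_n-g(u)\big|\leq1/n\qquad\mbox{for }u\in F_n^0.$$
Choose $n(j)\to\infty$ so slowly that $t_{n(j)}=o(j)$. Put $X=\bigsqcup_jX(n(j))$ and $\kappa_j=\frac12\sum_{i\leq j}t_{n(i)}$, so that $\kappa_j\to\infty$ and $\kappa_{j+1}/\kappa_j\to1$.

On the $j$-th summand, let $f=\kappa_j$ on $Y(n(j))$. Off these sets use the heights given by Proposition \ref{blocks}, which contribute $o(R)$. A given edge lies in $F_{n(j)}$ for all but finitely many $j$, and each $Y(n)$ is finite, so $f$ is a height. Moreover,
$$N_u(R)=\sum_{\kappa_j\leq R}t_{n(j)}\big(g(u)+o(1)\big)+o(R)=2g(u)R+o(R).$$

Finally, if $\mu\neq\nu$ and $\mu y=\nu y$ in $X^k(x)$, then $|\mu|-|\nu|$ is a nonzero multiple of $k$. So the solutions lie in finitely many small blocks, and have growth $o(R)$.
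\end{proof}

\begin{proof}[Proof of Theorem \ref{dimone}]
The first statement follows from Proposition \ref{realise} and Lemmas \ref{triple} and \ref{denslemma}, with $\epsilon=1$. The resulting triple has class zero.

Now let $g$ be faithful. Then there are no exits, so the links from $u$ to all the cycles have orthogonal range projections. Hence
\begin{equation}\label{linksum}
\sum_Lg(L)\,n(u,L)\leq g(u).
\end{equation}
In particular no chain is thick, and $B_1$ is empty. So any prescribed class or index map is realised by the construction of Section \ref{index}, for some $\eta$.

In that construction $m_L=\sum_{v\in L}|\eta(v)|$, and we choose $\ell$ large with $\ell(L)\geq m_L/g(L)$. The equation $\mu y=\nu y$ has no solutions in a cycle block when $\mu\neq\nu$. So by (\ref{density}) the resulting $E$-set has density
$$g'=\sum_L\frac{m_L}{\ell(L)}\,n(\cdot,L).$$
We have $g'\leq g$ by (\ref{linksum}), and $g'(v)=\sum_{s(e)=v}g'(r(e))$ at every vertex. Thus $g-g'$ is a graph trace. Adjoin an $E$-set of density $g-g'$ from Proposition \ref{realise}, with $\epsilon=1$. This leaves the class and the index map unchanged, and Lemma \ref{denslemma} gives (\ref{dix}).

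Both sides of (\ref{dix}) are norm continuous on $p_vAp_v$, so the formula holds on this corner. Given $a\neq0$, choose $v$ with $ap_v\neq0$. The operator
$$\pi(p_va^*)\cdot\pi(a)(1+\D^2)^{-1/2}\cdot\pi(p_v)$$
has Dixmier trace $2\tau_g(p_va^*ap_v)>0$. So $\pi(a)(1+\D^2)^{-1/2}$ is not trace class.
\end{proof}

We finish with three illustrations of Theorem \ref{main}.

{\bf Example} The Toeplitz algebra comes from a loop with one exit, which leads to a sink. It has no faithful graph trace, so \cite{PR} does not apply. But $B_1$ is just the sink, and a faithful $(d,\infty)$-summable triple exists exactly when $d\geq1$.

{\bf Example} Let $u$ emit infinitely many edges to a vertex $v$ which carries a loop. The loop is a thick chain of length one, so $B_1=\{v\}$, while $B_d$ is empty for $d>1$. The generator of $K^1\cong\Z$ is represented in every dimension $d>1$, but not in dimension one. So the least dimension of a class need not be attained.

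{\bf Example} For $n\geq2$, the quantum sphere $C(S_q^{2n-1})$ is the algebra of the graph with vertices $v_1,\dots,v_n$ and one edge from $v_i$ to $v_j$ whenever $i\leq j$, \cite{HS}. Here $\dep(v_i)=i-1$ and $B_d=\{v_i:i>d\}$. The map $[\eta]\mapsto\eta(v_n)$ identifies $K^1$ with $\Z$, both for the whole graph and for each nonempty $B_d$. So a nonzero odd class has a $(d,\infty)$-summable representative if and only if $d\geq n$. The $n$-dimensional triples of \cite{CP} are therefore optimal among all spectral triples, with no assumption on equivariance, on the representation, or on the smooth subalgebra. Faithful semifinite triples exist exactly when $d\geq n-1$, and faithful ordinary ones exactly when $d>n-1$.

\end{document}
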